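\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{A short proof of the Parisi formula for mixed $p$-spin spherical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a self-contained proof of the Parisi formula for all mixed $p$-spin spherical models, odd interactions included. The logarithm of the partition function is replaced by $k$ nested exponential means, each carrying a small Gaussian external field. Two integrations by parts show that the overlap is then nearly constant at most levels, and both bounds follow from one interpolation. The proof does not use ultrametricity, the Ghirlanda-Guerra identities, Poisson-Dirichlet cascades, or any property of the Parisi measure.
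\end{abstract}

\noindent Keywords: Parisi formula, spherical spin glass, cavity method

\section{Introduction and main results.}

G. Parisi \cite{Par79} predicted that the free energy of the Sherrington-Kirkpatrick model \cite{SK75} is the value of a variational problem over distribution functions, and A. Crisanti and H.-J. Sommers \cite{CS92} found the counterpart of this prediction for spins on a sphere. Building on F. Guerra's interpolation \cite{Gue03}, M. Talagrand \cite{Tal06a,Tal06b} proved both formulas for even interactions. The restriction on parity was removed by D. Panchenko \cite{Pan14} for Ising spins and by W.-K. Chen \cite{Che13} for spherical spins.

Chen's lower bound combines the Aizenman-Sims-Starr scheme \cite{ASS03} with the Ghirlanda-Guerra identities, the Dovbysh-Sudakov representation, Panchenko's ultrametricity theorem \cite{Pan13} and Poisson-Dirichlet cascades. B. Huang and M. Sellke \cite{HS23} later gave a simpler, constructive proof of this bound. They cut the model into four types of pieces according to the structure of the minimizer, and treat these with the Kac-Rice formula, an optimization algorithm and truncated second moments. For odd interactions, both proofs also need Talagrand's positivity principle, which comes from the Ghirlanda-Guerra identities. The recent extension to non-convex multi-species models by H.-B. Chen and J.-C. Mourrat \cite{CM26} uses cascades, cavity computations and Hamilton-Jacobi equations.

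In this paper we prove both bounds without these tools. Apart from basic real analysis, we need only Gaussian integration by parts and Gaussian concentration. We work with a version of the free energy that has $k$ levels and differs from the true one by $O(1/k)$. Theorem \ref{thm2} shows that two replicas which separate at level $l$ have an overlap whose variance is asymptotically at most $q_{l+1}^2-q_l^2$, for some numbers $0\le q_1\le\cdots\le q_k=1$. These bounds telescope, so the overlap is close to $q_l$ at most levels. This replaces the positivity principle in the upper bound and ultrametricity in the lower bound. The other difficulty in \cite{Che13}, that the sphere is not a product space, is removed by averaging over rotations.

The idea that a hierarchical external field makes the overlap concentrate, given the branching level, is not ours. Mourrat \cite{Mou21} derived such a statement from ultrametricity. Direct arguments were developed in \cite{AL26,Ho26,CHI26,BM26}; see \cite{EK26} for an account. The result closest to Theorem \ref{thm2} is the conditional variance bound of J. Boursier and Mourrat \cite[Theorem 5.1]{BM26}. It concerns Ising spins and a continuous branching process, and serves to control the error in a Hamilton-Jacobi equation. As we understand it, the proof of the M\'ezard-Parisi formula in \cite{OAI26} also runs the cavity method on an auxiliary hierarchy and averages over its levels. Our contribution is an elementary discrete estimate of this kind, valid for any measure on the sphere, and the short route from it to the Parisi formula. None of the results just mentioned is used below.

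We now define the model. Let $S_N=\{\sigma\in\R^N:\|\sigma\|^2=N\}$ and let $\lambda_N$ be the uniform probability measure on $S_N$. Given $\beta_p\ge0$ with $\sum_{p\ge1}2^p\beta_p^2<\infty$ and i.i.d. standard Gaussian variables $g_{i_1,\ldots,i_p}$, set
\[
H_N(\sigma)=\sum_{p\ge1}\frac{\beta_p}{N^{(p-1)/2}}\sum_{1\le i_1,\ldots,i_p\le N}g_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.
\]
Then $\E H_N(\sigma^1)H_N(\sigma^2)=N\xi(R)$, where $R=\sigma^1\cdot\sigma^2/N$ is the overlap and $\xi(s)=\sum_{p\ge1}\beta_p^2s^p$. The function $\xi$ is smooth on $[-1,1]$ and convex on $[0,1]$. We write $\theta(s)=s\xi'(s)-\xi(s)$ and
\[
Z_N=\int_{S_N}\exp H_N(\sigma)\,d\lambda_N(\sigma),\qquad F_N=\frac1N\E\log Z_N.
\]

Let $x$ be a step distribution function on $[0,1]$. That is, $x(1)=1$ and $x=m_\ell$ on $[s_\ell,s_{\ell+1})$ for $0\le \ell\le K$, where $0=m_0\le\cdots\le m_K=1$ and $0=s_0\le\cdots\le s_{K+1}=1$. For $b\in\R$ put $D(s)=b-\int_s^1x(t)\xi''(t)\,dt$. When $D(0)>0$, define
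\begin{equation}\label{parisi}
\cP(x,b)=\frac12\left(b-1-\log b+\frac{\xi'(0)}{D(0)}+\int_0^1\frac{\xi''(s)}{D(s)}\,ds-\int_0^1x(s)\theta'(s)\,ds\right),
\end{equation}
and let $\cP(x)$ be the infimum over all such $b$. Integrating over each step, with $D_\ell=D(s_\ell)$, gives the form used in \cite{Tal06b,Che13}:
\[
2\cP(x,b)=b-1-\log b+\frac{\xi'(s_1)}{D_1}+\sum_{\ell=1}^K\frac1{m_\ell}\log\frac{D_{\ell+1}}{D_\ell}-\sum_{\ell=1}^Km_\ell\bigl(\theta(s_{\ell+1})-\theta(s_\ell)\bigr),
\]
where a term with $m_\ell=0$ is understood as a limit.

\begin{theorem}[The Parisi formula]\label{thm1}
We have $\displaystyle\lim_{N\to\infty}F_N=\inf_x\cP(x)$.
\end{theorem}

\noindent Section \ref{sec2} proves the overlap estimate, and Section \ref{sec3} deduces Theorem \ref{thm1} from it.

\section{Concentration of the overlap.}\label{sec2}

Fix an integer $k\ge2$ and a probability measure $\mu$ on $S_n$. By a \emph{field} we mean a process $G(\sigma)=\sum_ig_i\phi_i(\sigma)$, where the $g_i$ are countably many i.i.d. standard Gaussian variables, the $\phi_i$ are continuous, and $\sum_i\phi_i^2$ is bounded. We always work with finitely many independent fields, each assigned to a \emph{level} $j\in\{1,\ldots,k\}$. Let $\omega_j$ consist of the Gaussian coefficients of the fields of level $j$. We also include in $\omega_k$ an independent spin configuration $\sigma$ with law $\mu$. Write $\E_j$ for the expectation in $\omega_j$, and $\cF_j$ for the $\sigma$-algebra generated by $\omega_1,\ldots,\omega_j$, with $\cF_0$ trivial.

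For a function $X$ of $(\omega_1,\ldots,\omega_k)$, consider Parisi's recursion with equally spaced exponents,
\begin{equation}\label{rec}
X_k=X,\qquad X_{j-1}=\frac kj\log\E_j\exp\Bigl(\frac jkX_j\Bigr),\qquad \cE(X)=X_0.
\end{equation}
When $\cE(X)$ is finite, let $\nu$ be the probability measure under which, given $\cF_{j-1}$, the variable $\omega_j$ has density $\exp\frac jk(X_j-X_{j-1})$ with respect to its original law. Multiplying these densities, we see that $(\omega_j,\ldots,\omega_k)$ has conditional density
\begin{equation}\label{density}
\exp\Bigl(X-\frac1k\sum_{l=j}^{k-1}X_l-\frac jkX_{j-1}\Bigr).
\end{equation}
We write $\nu_j$, $\Var_j$ and $\Cov_j$ for the conditional expectation, variance and covariance given $\cF_j$ under $\nu$. The bracket $\la\cdot\ra_j$ is the average over two replicas $\sigma^1,\sigma^2$ drawn independently from the conditional law of $\sigma$ given $\cF_j$, and $R=\sigma^1\cdot\sigma^2/n$.

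Our perturbation is
\[
V_u(\sigma)=\sum_{j=1}^ku_j\,z_j\cdot\sigma,\qquad u\in U=(0,1/k)^k,
\]
where $z_j$ is a standard Gaussian vector in $\R^n$ of level $j$. Let $\cQ$ be the set of $q\in\R^k$ with $0\le q_1\le\cdots\le q_k=1$. The main result of this section is the following.

\begin{theorem}\label{thm2}
Let $n\to\infty$ along a subsequence. For each $n$, let $\mu_n$ be a probability measure on $S_n$ and let $W_n$ be a finite sum of fields, independent of $(z_j)$. Suppose that $n^{-1}\cE(W_n+V_u)$ converges to a finite limit $f(u)$ for every $u\in U$. Then $f$ is differentiable at almost every $u\in U$. At any such point, the numbers
\begin{equation}\label{defq}
q_j=k\left(\frac{\partial_{j+1}f(u)}{u_{j+1}}-\frac{\partial_jf(u)}{u_j}\right)\quad(1\le j<k),\qquad q_k=1,
\end{equation}
form an element of $\cQ$, and the measure $\nu$ associated with $W_n+V_u$ satisfies
\begin{equation}\label{conc}
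\limsup_{n\to\infty}\frac1k\sum_{l=1}^{k-1}\nu\la|R-q_l|\ra_l\le\frac1{\sqrt k}.
\end{equation}
\end{theorem}

\noindent Note that $q$ depends only on $u$ and $f$. It is therefore the same for two systems whose values of $\cE$ differ by $o(n)$.

The proof rests on three lemmas. First a word on integrability. Call $X$ \emph{regular} if $\E e^{c|X|}<\infty$ for all $c>0$; sums of fields are regular. By Jensen's inequality, $\E_jX_j\le X_{j-1}\le\log\E_je^{X_j}$. So if $X$ is regular, then every $X_j$ is regular and the density of $\nu$ has moments of all orders. This justifies differentiating under the expectations below. It also allows us to treat the series defining a field term by term, since the series converges in $L^2$.

\begin{lemma}\label{lem1}
If $\cE(X)$ is finite, then for any $Y$ and $0\le j\le k$,
\begin{equation}\label{jensen}
(X+Y)_j\ge X_j+k\log\nu_j(e^{Y/k}).
\end{equation}
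If $X$ and $Y$ are regular, then
\begin{equation}\label{deriv}
\frac{d}{ds}(X+sY)_j\Big|_{s=0}=\nu_j(Y),\qquad\frac{d^2}{ds^2}(X+sY)_j\Big|_{s=0}\ge\frac1k\Var_j(Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_j=(X+Y)_j-X_j$. By \eqref{rec} and Jensen's inequality,
\[
e^{\Delta_{j-1}/k}=\nu_{j-1}\bigl(e^{j\Delta_j/k}\bigr)^{1/j}\ge\nu_{j-1}\bigl(e^{\Delta_j/k}\bigr).
\]
Iterating from $\Delta_k=Y$ gives \eqref{jensen}. Now replace $Y$ by $sY$ in \eqref{jensen}. The two sides agree at $s=0$, so their first derivatives agree there and their second derivatives are ordered. This is \eqref{deriv}.
\end{proof}

\begin{lemma}\label{lem2}
Let $X$ be a linear combination of the fields, in which a field $G$ of level $j$ and covariance $\kappa$ has coefficient $s$. Then
\begin{equation}\label{ibp}
\nu_{j-1}(G)=s\,\nu_{j-1}\Bigl(\kappa(\sigma,\sigma)-\frac1k\sum_{l=j}^{k-1}\la\kappa(\sigma^1,\sigma^2)\ra_l\Bigr).
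\end{equation}
In particular, adding an independent field of variance at most $v$ increases $\cE$ by an amount in $[0,v/2]$.
\end{lemma}

\begin{proof}
Write $G=\sum_ig_i\phi_i$. By \eqref{deriv}, $\partial X_l/\partial g_i=s\nu_l(\phi_i)$ for $l\ge j$, while $X_{j-1}$ does not depend on $g_i$. Gaussian integration by parts against the density \eqref{density} gives
\[
\nu_{j-1}(g_i\phi_i)=s\,\nu_{j-1}\Bigl(\phi_i^2-\frac1k\sum_{l=j}^{k-1}\nu_l(\phi_i)^2\Bigr).
\]
Summing over $i$ proves \eqref{ibp}. Since $0\le\nu_l(\phi_i)^2\le\nu_l(\phi_i^2)$, it also shows that $\partial_s\cE(X)=\nu(G)$ lies in $[0,sv]$ for $s\ge0$. Integrating over $s\in[0,1]$ gives the last claim.
\end{proof}

The next lemma says that, given the first $j$ levels, the spins have bounded variance in each direction on average. It is an analogue of the covariance bound in stochastic localization \cite{Eld20,EM22}.

\begin{lemma}\label{lem3}
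For $X=W_n+V_u$ and $1\le j\le k$, the matrix $\nu_{j-1}(\Cov_j(\sigma))$ has operator norm at most $k^2/u_j^2$.
\end{lemma}

\begin{proof}
The matrix vanishes for $j=k$, so let $j<k$. Fix a unit vector $v$ and let $\partial$ be the derivative in $z_j$ in the direction $v$. Moving $z_j$ by $sv$ adds $su_j\,v\cdot\sigma$ to $X$. Hence \eqref{deriv} gives
\[
\partial^2X_j\ge\frac{u_j^2}{k}\Var_j(v\cdot\sigma).
\]
Put $T=v\cdot z_j-\frac jk\partial X_j$. Given $\cF_{j-1}$, the density of $\omega_j$ is proportional to $\exp(\frac jkX_j)$, so Gaussian integration by parts yields
\[
0\le\nu_{j-1}(T^2)=\nu_{j-1}(\partial T)=1-\frac jk\,\nu_{j-1}(\partial^2X_j).
\]
The two displays give $\nu_{j-1}(\Var_j(v\cdot\sigma))\le k^2/(ju_j^2)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.} By Lemma \ref{lem2}, the functions $f_n(u)=n^{-1}\cE(W_n+V_u)$ are uniformly Lipschitz on $U$. So $f$ is Lipschitz, and hence differentiable almost everywhere. Fix a point $u$ of differentiability.

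We first show that $e_j=z_j\cdot\sigma/(nu_j)$ concentrates, by the usual convexity argument. Let $Y=z_j\cdot\sigma-n\partial_jf(u)$. For small $\delta>0$, let $u^\pm$ be $u$ with $u_j$ replaced by $u_j\pm\delta$. By Jensen's inequality and \eqref{jensen} with $j=0$,
\[
\frac\delta k\,\nu|Y|\le\log\nu\bigl(e^{\delta Y/k}+e^{-\delta Y/k}\bigr)\le\log2+\frac nk\max_\pm\bigl(f_n(u^\pm)-f_n(u)\mp\delta\,\partial_jf(u)\bigr).
\]
Dividing by $n\delta$, and letting $n\to\infty$ and then $\delta\to0$, we get
\begin{equation}\label{energy}
\nu\bigl|e_j-\partial_jf(u)/u_j\bigr|\to0.
\end{equation}

Next, let $r_l=\la R\ra_l=\|\nu_l(\sigma)\|^2/n$. This is a submartingale with values in $[0,1]$, and $r_k=1$. Lemma \ref{lem2}, applied to $G=z_j\cdot\sigma$, gives
\[
\nu_{j-1}(e_j)=1-\frac1k\sum_{l=j}^{k-1}\nu_{j-1}(r_l).
\]
For $j<k$, apply $\nu_{j-1}$ to the same identity for $j+1$ and subtract. We obtain $\nu_{j-1}(r_j)=k\,\nu_{j-1}(e_{j+1}-e_j)$. By \eqref{energy} and \eqref{defq},
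\begin{equation}\label{predict}
\nu\bigl|\nu_{j-1}(r_j)-q_j\bigr|\to0\qquad(1\le j\le k),
\end{equation}
the case $j=k$ being trivial. In particular $\nu(r_j)\to q_j$, and so $q\in\cQ$.

Finally, let $1\le l<k$ and decompose
\[
\nu_l(\sigma\sigma^{\mathsf T})=\nu_l\bigl(\nu_{l+1}(\sigma)\nu_{l+1}(\sigma)^{\mathsf T}\bigr)+\nu_l\bigl(\Cov_{l+1}(\sigma)\bigr).
\]
The left side has Hilbert-Schmidt norm $n\la R^2\ra_l^{1/2}$. On the right, the first term has norm at most $n\nu_l(r_{l+1})$ by the triangle inequality, and the second has norm at most $\sqrt n\,k^2/u_{l+1}^2$ by Lemma \ref{lem3}. Thus
\[
\la R^2\ra_l^{1/2}\le\nu_l(r_{l+1})+\frac{k^2}{u_{l+1}^2\sqrt n}.
\]
By \eqref{predict}, $\limsup_n\nu\la R^2\ra_l\le q_{l+1}^2$. Since $\nu\la R\ra_l\to q_l$, we conclude that
\[
\limsup_{n\to\infty}\nu\la(R-q_l)^2\ra_l\le q_{l+1}^2-q_l^2.
\]
The sum of the right side over $l$ is at most $1$, and \eqref{conc} follows from the Cauchy-Schwarz inequality. \qed

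\section{Proof of the Parisi formula.}\label{sec3}

Throughout this section $k\ge2$ is fixed until the last line, and $C$ denotes a constant that depends only on $\xi$. We first set up the free energy with $k$ levels and the corresponding Parisi functional. We then compare them by interpolation.

\smallskip
\noindent{\bf The free energy with $k$ levels.} Assign $H_N$ to level $1$, take $\mu=\lambda_N$, and set
\[
A_N(u)=\cE(H_N+V_u).
\]
Then $A_N(0)=k\log\E Z_N^{1/k}$. Recall that an $L$-Lipschitz function $\Phi$ of independent standard Gaussian variables satisfies $\log\E e^{s(\Phi-\E\Phi)}\le s^2L^2/2$; see \cite[Theorem 5.5]{BLM13}. This applies to $\log Z_N$ with $L^2=N\xi(1)$, by truncating the series and using Fatou's lemma. Together with Jensen's inequality, it gives $0\le A_N(0)-NF_N\le N\xi(1)/(2k)$. Since $\|u\|^2\le1/k$ on $U$, Lemma \ref{lem2} now yields
\begin{equation}\label{close}
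F_N\le\frac{A_N(u)}N\le F_N+\frac Ck\qquad(u\in U).
\end{equation}
Note also that $0\le F_N\le\xi(1)/2$ by Jensen's inequality.

The following lemma lets us pass to a product of spheres at no cost. Such a product was used by E. Subag \cite{Sub22} to prove that the free energy converges. For a related use of symmetry, see \cite{Sel22}.

\begin{lemma}\label{lem4}
For any probability measure $\mu$ on $S_n$, the value of $\cE(H_n+V_u)$ computed with $\mu$ is at most $A_n(u)$.
\end{lemma}

\begin{proof}
Let $X=H_n+V_u$, and for an orthogonal matrix $O$ let $X^O(\sigma)=X(O\sigma)$. Compute $X_j$ with $\lambda_n$ and $X^O_j$ with $\mu$. The rotations of $\mu$ average to $\lambda_n$ under the Haar measure $dO$, so $e^{X_{k-1}}=\int e^{X^O_{k-1}}dO$. For $0<m\le1$, the map $Z\mapsto(\E Z^m)^{1/m}$ is increasing and concave on nonnegative variables, by the reverse Minkowski inequality. Applying this at each level gives $e^{X_0}\ge\int e^{X_0^O}dO$. The laws of the fields are rotation invariant, so $X_0^O$ does not depend on $O$.
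\end{proof}

\smallskip
\noindent{\bf The Parisi functional with $k$ levels.} For $q\in\cQ$, define $a_j\ge0$ by $a_1^2+\cdots+a_j^2=\xi'(q_j)$. Let $h=\sum_{j=1}^ka_jy_j$, where $y_j$ is a standard Gaussian vector in $\R^M$ of level $j$. With the spin $\tau$ distributed according to $\lambda_M$, set
\[
L_M(q)=\cE(h\cdot\tau).
\]
For $0\le j\le k$, put $B_j=b-\sum_{i>j}\frac ika_i^2$. When $B_0>0$, define
\[
\Psi(q,b)=\frac12\Bigl(b-1-\log b+\sum_{j=1}^k\frac kj\log\frac{B_j}{B_{j-1}}\Bigr),
\]
and let $\Psi(q)$ be the infimum over all such $b$. Finally, set
\[
\Theta(q)=\frac12\Bigl(\theta(1)-\frac1k\sum_{l=1}^{k-1}\theta(q_l)\Bigr),\qquad\cP_k=\inf_{q\in\cQ}\bigl(\Psi(q)-\Theta(q)\bigr).
\]

The next lemma is a version of \cite[Proposition 3.1]{Tal06b}. We keep Talagrand's comparison with Gaussian spins, but use \eqref{jensen} in place of large deviations. The restriction to a shell is as in \cite{Che13}.

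\begin{lemma}\label{lem5}
As $M\to\infty$, $L_M(q)/M\to\Psi(q)$ uniformly over $q\in\cQ$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem2}, $L_M/M$ is $\frac12$-Lipschitz in each $a_j^2$. These functions are thus equicontinuous on the compact set $\cQ$, and it suffices to treat a fixed $q$. Since $2\Psi(q,b)\ge b-1-\log B_0$, the function $\Psi(q,\cdot)$ tends to infinity at both ends of its domain. Let $b$ be a minimizer.

In this proof we take the law of the spin $\tau$ to be the standard Gaussian measure $\gamma$ on $\R^M$. The recursion \eqref{rec} and the proof of \eqref{jensen} are unaffected. Put $\hat\tau=\sqrt M\tau/\|\tau\|$ and
\[
\hat X=h\cdot\hat\tau,\qquad X^b=h\cdot\tau-\frac{b-1}2\bigl(\|\tau\|^2-M\bigr).
\]
Clearly $\cE(\hat X)=L_M(q)$. Moreover $\cE(X^b)=M\Psi(q,b)$. Indeed, integrating over $\tau$ gives
\[
\log\int e^{X^b}d\gamma=\frac M2(b-1-\log b)+\frac{\|h\|^2}{2b},
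\]
and each level is then computed, one coordinate at a time, from the identity
\[
\frac1m\log\E\exp\frac{m(w+ag)^2}{2B}=\frac{w^2}{2(B-ma^2)}+\frac1{2m}\log\frac B{B-ma^2},
\]
valid for a standard Gaussian $g$ and $B>ma^2$.

The shell $\{M\le\|\tau\|^2\le M+\sqrt M\}$ has $\gamma$-measure at least an absolute constant $c>0$. Also, $\int\cosh(s\,h\cdot\tau)\,d\lambda_M(\tau)$ is nondecreasing in $s\ge0$. Restricting $\tau$ to the shell therefore gives, for every $h$,
\[
\int e^{X^b}d\gamma\ge c\,e^{-|b-1|\sqrt M/2}\int e^{\hat X}d\gamma.
\]
Hence $L_M(q)\le M\Psi(q)+O(\sqrt M)$.

For the converse, let $\nu$ be the measure associated with $X^b$. Its density is the exponential of a quadratic form and factorizes over the coordinates. So under $\nu$ the pairs $(\tau_i,h_i)$ are i.i.d. centered Gaussian, with a law that does not depend on $M$. By \eqref{jensen} and Jensen's inequality,
\[
\cE(X^b+Y)\ge\cE(X^b)+\nu(Y).
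\]
Taking $Y=X^{b'}-X^b$ with $b'$ on either side of $b$ shows that $1-\nu(\tau_1^2)=2\partial_b\Psi(q,b)=0$. Consequently,
\[
\nu\|\hat\tau-\tau\|^2=\nu\bigl((\|\tau\|-\sqrt M)^2\bigr)\le\frac1M\,\nu\bigl((\|\tau\|^2-M)^2\bigr)=2.
\]
Taking $Y=\hat X-X^b$ now gives
\[
L_M(q)-M\Psi(q)\ge\nu\bigl(h\cdot(\hat\tau-\tau)\bigr)\ge-\bigl(2M\nu(h_1^2)\bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem6}
We have $\lim_{k\to\infty}\cP_k=\inf_x\cP(x)$.
\end{lemma}

\begin{proof}
Given $q\in\cQ$, put $q_0=0$ and let $x_q$ be the step distribution function equal to $j/k$ on $[q_{j-1},q_j)$. For this function, $D(q_j)=B_j$ for $j\ge1$ and $D(0)=B_0+\xi'(0)/k$. Summation by parts gives $\int_0^1x_q\theta'=2\Theta(q)$. Integrating over each step in \eqref{parisi}, we find that whenever $B_0>0$,
\[
\Psi(q,b)-\Theta(q)=\cP(x_q,b)+\frac12\,\varepsilon_k\Bigl(\frac{\xi'(0)}{D(0)}\Bigr),\qquad\varepsilon_k(w)=-k\log\Bigl(1-\frac wk\Bigr)-w.
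\]
Since $\varepsilon_k\ge0$, we have $\cP_k\ge\inf_x\cP(x)$. Conversely, fix $x$ and $b$ with $D(0)>0$. The function $\max(1,\lceil kx\rceil)/k$ has the form $x_q$ and is uniformly within $1/k$ of $x$. For this choice, $B_0>0$ when $k$ is large, $\cP(x_q,b)\to\cP(x,b)$, and the term $\varepsilon_k$ tends to zero. So $\limsup_k\cP_k\le\cP(x,b)$.
\end{proof}

\smallskip
\noindent{\bf The interpolation.} Let $q\in\cQ$, $N\ge0$, $M\ge1$ and $n=N+M$. Write $\rho=(\sigma,\tau)\in S_N\times S_M\subset S_n$ and take $\mu=\lambda_N\otimes\lambda_M$. For $0\le t\le1$ and $u\in U$, define
\[
\varphi(t,u)=\cE\Bigl(\sqrt t\,H_n(\rho)+\sqrt{1-t}\,\bigl(H_N(\sigma)+h\cdot\tau\bigr)+V_u(\rho)\Bigr),
\]
where $H_n$ and $H_N$ are independent and of level $1$. If $N=0$, we omit $\sigma$ and $H_N$ and set $A_0=0$. That case is Guerra's interpolation \cite{Gue03}. The case $N\gg M$ is a cavity step in the spirit of \cite{ASS03}.

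At $t=1$, Lemma \ref{lem4} gives
\begin{equation}\label{end1}
\varphi(1,u)\le A_{N+M}(u),\quad\mbox{with equality if }N=0.
\end{equation}
At $t=0$ the recursion splits into a sum over the two blocks. Removing the perturbation from the second block by Lemma \ref{lem2}, we get
\begin{equation}\label{end0}
0\le\varphi(0,u)-A_N(u)-L_M(q)\le\frac M{2k}.
\end{equation}
Let $R$, $R^\sigma$ and $R^\tau$ be the overlaps of two replicas of $\rho$, $\sigma$ and $\tau$, so that $nR=NR^\sigma+MR^\tau$. For $0<t<1$, we differentiate by \eqref{deriv} and apply \eqref{ibp} to each field. The diagonal terms add up to $\frac M2(\xi(1)-\xi'(1))=-\frac M2\theta(1)$, and $\sum_{j\le l}a_j^2=\xi'(q_l)$. Therefore
\begin{equation}\label{dphi}
\frac{\partial_t\varphi(t,u)}M=-\Theta(q)-\frac1{2k}\sum_{l=1}^{k-1}\nu\la\Gamma_l\ra_l,
\end{equation}
where
\[
\Gamma_l=\frac{n\xi(R)-N\xi(R^\sigma)}M-R^\tau\xi'(q_l)+\theta(q_l).
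\]
If $N=0$, then $\Gamma_l=\xi(R)-\xi(q_l)-(R-q_l)\xi'(q_l)$. This is nonnegative for $R\ge0$ by convexity, and it is Lipschitz in $R$. Hence
\begin{equation}\label{gam0}
\Gamma_l\ge-C\max(-R,0)\qquad(N=0).
\end{equation}
If $N\ge M$, expand $\xi(R^\sigma)$ around $R$ and use $N(R-R^\sigma)=M(R^\tau-R)$. This gives
\[
\Gamma_l=R^\tau\bigl(\xi'(R)-\xi'(q_l)\bigr)-\bigl(\theta(R)-\theta(q_l)\bigr)+O(M/N),
\]
and so
\begin{equation}\label{gam1}
|\Gamma_l|\le C|R-q_l|+CM/N\qquad(N\ge M).
\end{equation}
In both cases $|\partial_t\varphi|\le CM$. Since $0\le L_M(q)\le M\xi'(1)/2$ by Lemma \ref{lem2}, it follows from \eqref{end0} that
\begin{equation}\label{stable}
|\varphi(t,u)-A_N(u)|\le CM\qquad\mbox{for all }t\in[0,1],\ u\in U.
\end{equation}

\smallskip
\noindent{\bf Proof of Theorem \ref{thm1}.} \emph{The upper bound.} Fix $q\in\cQ$ and take $N=0$, $M=n$. The functions $\varphi/n$ are uniformly bounded and uniformly Lipschitz on $[0,1]\times U$. By the Arzel\`a-Ascoli theorem, we can pass to a subsequence along which they converge and $F_n$ tends to its upper limit.

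For each $t\in(0,1)$ and almost every $u$, Theorem \ref{thm2} provides some $q'\in\cQ$ for which \eqref{conc} holds. All we need is that $q_l'\ge0$, because then $\max(-R,0)\le|R-q_l'|$. By \eqref{dphi} and \eqref{gam0},
\[
\limsup_{n\to\infty}\frac{\partial_t\varphi(t,u)}n\le-\Theta(q)+\frac C{\sqrt k}.
\]
Integrate over $t$ and average over $u\in U$, using Fatou's lemma and the bound $|\partial_t\varphi|\le Cn$. With \eqref{close}, \eqref{end1}, \eqref{end0} and Lemma \ref{lem5}, this gives $\limsup_nF_n\le\Psi(q)-\Theta(q)+C/\sqrt k$. Since $q$ was arbitrary,
\begin{equation}\label{upper}
\limsup_{N\to\infty}F_N\le\cP_k+\frac C{\sqrt k}.
\end{equation}

\emph{The lower bound.} Fix $M$, and let $\bar A_N$ be the average of $A_N(u)$ over $U$. By telescoping and \eqref{close},
\begin{equation}\label{incr}
\liminf_{N\to\infty}\frac{\bar A_{N+M}-\bar A_N}M\le\liminf_{N\to\infty}\frac{\bar A_N}N\le\liminf_{N\to\infty}F_N+\frac Ck.
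\end{equation}
Pass to a subsequence along which the first lower limit is attained. By the Arzel\`a-Ascoli theorem, we may also assume that $A_N/N$ converges on $U$ to a function $f$.

Let $u$ be a point of differentiability of $f$, and define $q$ by \eqref{defq}. Theorem \ref{thm2}, applied with $W_N=H_N$, shows that $q\in\cQ$. Use this $q$ in the interpolation. By \eqref{stable}, for every $t$ the functions $\varphi(t,\cdot)/n$ converge on $U$ to the same limit $f$. So Theorem \ref{thm2} applies to the interpolating system, and \eqref{conc} holds at the point $u$ with this same $q$. By \eqref{dphi} and \eqref{gam1},
\[
\liminf_{N\to\infty}\frac{\partial_t\varphi(t,u)}M\ge-\Theta(q)-\frac C{\sqrt k}\qquad(0<t<1).
\]
Integrating over $t$ by Fatou's lemma, and using \eqref{end1} and \eqref{end0}, we obtain along the subsequence
\[
\liminf_{N\to\infty}\frac{A_{N+M}(u)-A_N(u)}M\ge\frac{L_M(q)}M-\Theta(q)-\frac C{\sqrt k}\ge\cP_k-\eta_M-\frac C{\sqrt k},
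\]
where $\eta_M=\sup_{\cQ}|L_M/M-\Psi|$. This holds for almost every $u$. Moreover $A_{N+M}-A_N\ge-CM$ on $U$ for $N\ge M$, by \eqref{end1} and \eqref{stable}. We may therefore average over $u$ by Fatou's lemma and insert the result in \eqref{incr}. As $M\to\infty$, Lemma \ref{lem5} gives $\eta_M\to0$, and hence
\begin{equation}\label{lower}
\liminf_{N\to\infty}F_N\ge\cP_k-\frac C{\sqrt k}.
\end{equation}
Letting $k\to\infty$ in \eqref{upper} and \eqref{lower}, and using Lemma \ref{lem6}, proves the theorem. \qed

\end{document}
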